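\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\tO}{\tilde{O}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\polylog}{polylog}

\title{A Short Proof of Space-Optimal Streaming Coresets\\ for Euclidean Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Woodruff, Xie and Zhou show that a $(1+\eps)$-coreset for Euclidean $(k,z)$-clustering can be maintained on an insertion-only stream in $\tO\big(dk/\min(\eps^4,\eps^{z+2})\big)$ words. We give a short proof of this theorem and of its refinement in bits. Earlier proofs import online sensitivity sampling and run a probabilistic induction that ties together the sampling probabilities, the number of samples and the accuracy of the summary. We need neither. A pigeonhole argument and a potential function bound the number of samples, the memory and the storage error for \emph{every} outcome of the coins. One application of Freedman's inequality then finishes the proof. The only result about coresets that we assume is that small ones exist offline.
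\end{abstract}

\section{Introduction}
A streaming algorithm sees its input once and has far too little memory to keep it. For clustering, the usual remedy is a small summary from which the cost of every candidate solution can be estimated. A basic question is whether maintaining such a summary on a stream takes more memory than writing it down offline.

\paragraph{Coresets.}
For a set $Y\subset\R^d$ with positive weights $w$ and a set $C\subset\R^d$ of at most $k$ centers, the $(k,z)$-clustering cost is
\[\cost(Y,C)=\sum_{y\in Y}w(y)\dist(y,C)^z.\]
A weighted set $Z$ is a \emph{$(1+\eps)$-coreset} of $Y$ if $\cost(Z,C)\in(1\pm\eps)\cost(Y,C)$ for every such $C$. Offline, $\tO(k/\eps^{z+2})$ points suffice \cite{CLSS22}.

On a stream of length $n$, merge-and-reduce \cite{BS80,HM04} loses a factor $\polylog(n)$. Cohen-Addad, Woodruff and Zhou \cite{CWZ23} lowered the loss to $\polylog(\log n)$ by first thinning the stream with online sensitivity sampling. Cohen-Addad, Wang, Woodruff and Zhou \cite{CWWZ25} and Wang, Woodruff, Xie and Zhou \cite{WWXZ26} removed it, in words of space, by storing points at low precision. Both build on \cite{CWZ23}, and the complete argument is long. This raises the following question.
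\begin{center}
Is there a short and direct proof that streaming needs no more words than an offline coreset?
\end{center}

\subsection{Our Contributions}
We give such a proof for the main theorem of \cite{WWXZ26}.

\begin{theorem}[Informal version of Theorem~\ref{thm:formal}]\label{thm:main}
Fix $z\ge1$. There is a one-pass algorithm that reads $n$ points of $[\Delta]^d$, uses $\tO\big(\frac{dk}{\min(\eps^4,\eps^{z+2})}\big)$ words, and with probability $1-1/\mathrm{poly}(n)$ holds a $(1+\eps)$-coreset of every prefix of the stream.
\end{theorem}

As in \cite{WWXZ26}, any offline construction can be plugged in, and the space in bits is
\begin{equation}\label{eq:bits}
O(dk\log(n\Delta))+\frac{dk}{\min(\eps^4,\eps^{z+2})}\cdot\polylog\Big(k,\frac1\eps,\log(nd\Delta)\Big).
\end{equation}
(The formula printed in their Theorem~3.11 suppresses the factor $d$ per stored point and the logarithms of $k$. Both appear in the bound in their introduction.) Our space bound holds in the worst case. Figure~\ref{fig:compare} compares the two proofs.

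\begin{figure}[htb]
\centering\small
\begin{tabular}{|p{2.7cm}|p{6.3cm}|p{5.5cm}|}\hline
Step & \cite{WWXZ26} & This work\\\hline\hline
Sampling rule & Estimates of the true online sensitivities, after a random projection & A threshold test on the stored set\\\hline
Few samples & Sensitivity bound of \cite{CWZ23}, given that all estimates were good & Pigeonhole, in every run\\\hline
Storage error & Local and global encoding lemmas & One rounding lemma and a potential, in every run\\\hline
Correctness & Sampling theorem of \cite{CWZ23}, inside an induction on three random invariants & One stopped martingale\\\hline
\end{tabular}
\caption{The two proofs. All steps in the last column are proved below.}
\label{fig:compare}
\end{figure}

Like Theorem~1.1 of \cite{WWXZ26}, our theorem concerns space only. Our algorithm uses exhaustive search; see \cite{CWWZ25} for fast updates. We do not treat the results of \cite{WWXZ26} on matrices.

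\subsection{Technical Overview}
We keep the three stages of the earlier algorithms: thin the input $X$ to a short weighted stream $S$, run merge-and-reduce on $S$, and store the result $Z$ at low precision. The simplification is in how they are analyzed.

\paragraph{Removing the circularity.}
In the earlier analysis, $S$ is short because the sensitivity estimates are good. The estimates are good because $Z$ is close to $X$, and $Z$ is close to $X$ because $S$ is short and the sampling has succeeded so far.

We never estimate a sensitivity with respect to $X$. We double the weight $w$ of a new point until the point would noticeably change some cost of $Z$, and we keep it with probability $1/w$. Every kept point is then noticeable \emph{at the weight it was given}, and no sequence of such points is long. So $S$ is short and $Z$ is close to $S$ whatever the coins do, even if $S$ is far from $X$. What remains is to compare $S$ with $X$, one query at a time.

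\paragraph{One rounding for the whole memory.}
We round everything in memory after every sample. Since there are few samples, the total error is kept small at a cost of a few more bits per coordinate. A potential that discounts each merge-and-reduce level handles rounding and merging together.

\paragraph{Earlier ideas.}
Sampling into merge-and-reduce with feedback is due to \cite{CWZ23}. The phases in Lemma~\ref{lem:few} adapt their bound on the total online sensitivity to the weighted sequence of samples. For matrices, \cite{CMP20} similarly counts samples through a potential of the sample itself. Our sampling rule is in effect a Morris counter \cite{Mor78} for all queries at once, and \cite{KS25} analyzes such self-weighted rules by Freedman's inequality. Quantized offsets from $k$ centers come from \cite{CWZ23,ZTHH24}, and sharing the centers among all levels from \cite{CWWZ25,WWXZ26}. The discretization of queries is standard \cite{Che09,HV20}.

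\subsection{Preliminaries}
The stream $x_1,\dots,x_n\in[\Delta]^d$ is fixed in advance, $X_t$ is its prefix of length $t$, and $n$ is known. Elements of $[\Delta]^d$ are \emph{grid points}. Logarithms are binary, and $\tO(g)=g\cdot\polylog(g)$. Implicit constants may depend on $z$ and on a constant $c>0$ that sets the failure probability $n^{-c}$.

We use the conventions of \cite{WWXZ26}. A word has $\Theta(\log(nd\Delta))$ bits, space is the size of the state kept between updates, and the output points need not be input points.

Let $f(\gamma)>k$ be such that every weighted set of grid points has a reweighted subset of size at most $f(\gamma)$ that is a $(1+\gamma)$-coreset. The next bound does not depend on the number of points, so weights can be simulated by repeating points.

\begin{theorem}[\cite{CLSS22}]\label{thm:offline}
One may take $f(\gamma)=\tO\big(k\gamma^{-2}\min(\gamma^{-z},k)\big)$.
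\end{theorem}

\begin{theorem}[Freedman's inequality \cite{Fre75}]\label{thm:freedman}
Let $\xi_1,\dots,\xi_T$ be martingale differences such that $|\xi_t|\le B$ and $\sum_t\mathbb{E}[\xi_t^2\mid\mathrm{past}]\le v$ always hold. Then for $\lambda>0$,
\[\Pr\Big[\Big|\sum_t\xi_t\Big|\ge\lambda\Big]\le2\exp\Big(-\frac{\lambda^2}{2v+2B\lambda/3}\Big).\]
\end{theorem}

The last result is not needed for Theorem~\ref{thm:main}. It only removes a factor $\polylog(d)$ from the bound in bits.

\begin{theorem}[Terminal embedding \cite{NN19}]\label{thm:terminal}
For every set $X$ of at most $n$ points in $\R^d$ and every $\eps\in(0,1)$, there is a map $g:\R^d\to\R^{d'}$ with $d'=O(\eps^{-2}\log n)$ such that $\|x-y\|\le\|g(x)-g(y)\|\le(1+\eps)\|x-y\|$ for all $x\in X$ and $y\in\R^d$.
\end{theorem}

\section{Framework for Space-Optimal Streaming}\label{sec:frame}
In this section we make two standard reductions and state the algorithm. We assume that $\eps\le1/10$ is below a small constant depending on $z$, and we aim for error $O(\eps)$.

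First, we may assume that \emph{the first $k+1$ points are distinct}. To arrange this, keep exact multiplicities, in $O(dk\log(n\Delta))$ bits, until $k+1$ distinct points have appeared. Then feed the algorithm one copy of each, followed by the remaining copies. For any $C$, two of these $k+1$ grid points share a nearest center, so one of them is at distance at least $1/2$ from $C$. Hence
\begin{equation}\label{eq:floor}
\cost(Y,C)\ge2^{-z}\quad\text{for all $C$ and all }Y\supseteq X_{k+1}.
\end{equation}

Second, finitely many queries suffice. Set
\[D=\Delta\sqrt d,\qquad R=5D/\eps,\qquad L=\log(nd\Delta/\eps),\]
and fix a grid point $o$. Let $P$ consist of the points of the lattice $\frac{\eps}{n\sqrt d}\mathbb{Z}^d$ within distance $4D/\eps$ of $o$. Let $\calQ$ be the family of nonempty subsets of $P$ of size at most $k$. Then $\log|\calQ|=O(dkL)$, and every grid point is within distance $R$ of every point of $P$. Fix $c_0\in P$ with $\|c_0-o\|\ge D/\eps$; it is at distance at least $1$ from every grid point.

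\begin{lemma}\label{lem:net}
Let $t>k$ and let $Z$ be a weighted set of grid points. If $\cost(Z,C)\in(1\pm O(\eps))\cost(X_t,C)$ for all $C\in\calQ$, then $Z$ is a $(1+O(\eps))$-coreset of $X_t$.
\end{lemma}
\begin{proof}
Suppose $\dist(o,C)\ge D/\eps$. Then every grid point is at distance $(1\pm\eps)\dist(o,C)$ from $C$. So $\cost(Z,C)/\cost(X_t,C)$ is within a factor $1\pm O(\eps)$ of the ratio of the total weights. The query $\{c_0\}$ shows that this ratio is $1\pm O(\eps)$. This settles all such $C$, and it shows that $Z$ has total weight at most $2n$.

Otherwise, centers farther than $3D/\eps$ from $o$ serve no grid point. Delete them, and move the others to nearest lattice points to get $C'\in\calQ$. Each distance changes by at most $\eps/n$. By Minkowski's inequality, $\cost(Z,\cdot)^{1/z}$ and $\cost(X_t,\cdot)^{1/z}$ change by at most $2\eps$. Both are $\Omega(1)$ at $C'$ by \eqref{eq:floor} and the hypothesis, so both change by a factor $1\pm O(\eps)$.
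\end{proof}

We now fix the parameters. Let $U$ be the least power of two that is at least $2n^{c+1}$. Let $K$ be the number of queries in the final union bound; for now $K=|\calQ|$. Put
\[\eta=\frac{\eps^2}{24\ln(2nUK)},\qquad N=\Theta\Big(\frac{kL^2}{\eta}\Big),\qquad h=\lceil\log N\rceil,\qquad\gamma=\frac\eps h,\]
where the constant in $N$ is large enough for Lemma~\ref{lem:few}.

The memory of Algorithm~\ref{alg:main} is a collection of weighted sets called \emph{buckets}, each with a level, and $Z$ denotes their union. We write $S$ for the sequence of weighted points inserted so far, and $S_t$ for its value after step $t$. The sequence $S$ is not stored. The weight $w_t$ exists because $\dist(x_t,c_0)\ge1$.

\begin{algorithm}[htb]
\caption{$(k,z)$-clustering on an insertion-only stream}\label{alg:main}
\begin{algorithmic}[1]
\State \Call{Insert}{$X_{k+1}$}
\For{$t=k+2,\dots,n$}
\State Let $w_t$ be the least $w\in\{1,2,4,\dots\}$ with $w\dist(x_t,C)^z>\eta\cost(Z,C)$ for some $C\in\calQ$
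\State With probability $1/w_t$: abort if $w_t>U$, and otherwise \Call{Insert}{$\{x_t\}$ with weight $w_t$}
\EndFor
\Statex
\Procedure{Insert}{$Y$}
\State Make $Y$ a bucket of level $0$
\While{two buckets have the same level $\ell$}
\State Replace them by a $(1+\gamma)$-coreset of their union, of size at most $f(\gamma)$ and level $\ell+1$
\EndWhile
\State Round $Z$ as in Section~\ref{sec:encoding}, leaving each point in its bucket
\EndProcedure
\end{algorithmic}
\end{algorithm}

\section{\texorpdfstring{$(k,z)$}{(k,z)}-Clustering}
We now analyze Algorithm~\ref{alg:main}. No probability appears before Lemma~\ref{lem:sample}.

\subsection{Encoding the Stored Points}\label{sec:encoding}
Let $b=\log(N/\eps)+O(1)$ be an integer, with a large enough additive constant, and let $\theta=2^{1-b}$. For an integer $u$, let $\langle u\rangle$ keep the sign and the $b$ leading binary digits of $u$ and set the other digits to zero. Then $\langle u\rangle$ lies between $0$ and $u$, and $|u-\langle u\rangle|\le\theta|u|$.

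To round $Z$, choose a set $A$ of at most $k$ grid points minimizing $\cost(Z,A)$. Replace each point $y$, of weight $w$ and with nearest center $a\in A$, by
\[\tilde y=a+\langle y-a\rangle\ \text{(coordinatewise)},\qquad\tilde w=\omega\big\langle\lfloor w/\omega\rfloor\big\rangle,\qquad\text{where }\omega=\frac{\theta}{nR^z}.\]
Points of weight zero are deleted. Note that $\tilde y$ is again a grid point.

\begin{lemma}\label{lem:round}
Let $Z$ be a weighted set of at most $n$ grid points. For every $C\in\calQ$,
\[\sum_{y\in Z}\big|\tilde w\dist(\tilde y,C)^z-w\dist(y,C)^z\big|=O(\theta)\,\big(1+\cost(Z,C)\big).\]
\end{lemma}
\begin{proof}
Write $p=\dist(y,C)$, $\tilde p=\dist(\tilde y,C)$ and $r=\dist(y,A)$. Then $|\tilde p-p|\le\theta r$, $\tilde p\le R$ and $0\le w-\tilde w\le\theta w+\omega$. By the mean value theorem, the term of $y$ is at most
\[w|\tilde p^z-p^z|+(w-\tilde w)\tilde p^z\le(z+1)\theta w(p+r)^z+\omega R^z.\]
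Moving each center of $C$ to a nearest grid point at most doubles its distance to any grid point, so $\cost(Z,A)\le2^z\cost(Z,C)$. Minkowski's inequality now gives $\sum_yw(p+r)^z\le3^z\cost(Z,C)$. Finally, $n\omega R^z=\theta$.
\end{proof}

We next show that the buckets are small and accurate as long as there are few insertions.

\begin{lemma}\label{lem:store}
After each of the first $N$ calls to \textnormal{\textsc{Insert}}, we have $\cost(Z,C)\in(1\pm3\eps)\cost(S,C)$ for all $C\in\calQ$, and the buckets occupy $O(dk\log\Delta+dh^2f(\gamma))$ bits.
\end{lemma}
\begin{proof}
A bucket of level $\ell$ results from $2^\ell$ calls, so all levels are at most $h$. Fix $C\in\calQ$ and define
\[\Phi_\pm=\sum_{\text{buckets }Y}(1\pm\gamma)^{-\mathrm{level}(Y)}\cost(Y,C).\]
We claim that whenever exactly $j\le N$ roundings have been performed,
\begin{equation}\label{eq:potential}
\Phi_+\le(1+j\eps/N)\cost(S,C)\qquad\text{and}\qquad\Phi_-\ge(1-j\eps/N)\cost(S,C).
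\end{equation}
Since $(1-\gamma)^h\Phi_-\le\cost(Z,C)\le(1+\gamma)^h\Phi_+$ and $\gamma h=\eps$, this implies $\cost(Z,C)\in(1\pm3\eps)\cost(S,C)$.

We check that each operation preserves \eqref{eq:potential}. A new bucket adds the same amount to $\Phi_+$, $\Phi_-$ and $\cost(S,C)$. A merge does not increase $\Phi_+$ or decrease $\Phi_-$, by the definition of a coreset. The coefficients in $\Phi_\pm$ are at most $2$, so by Lemma~\ref{lem:round} a rounding changes $\Phi_\pm$ by $O(\theta)(1+\cost(Z,C))$. This is $O(\theta)\cost(S,C)$ by \eqref{eq:floor} and the inductive hypothesis, and so at most $(\eps/N)\cost(S,C)$ by the choice of $b$.

For the space, $A$ takes $O(dk\log\Delta)$ bits, and there are at most $(h+1)f(\gamma)$ stored points. Each weight is at most $\cost(Z,\{c_0\})\le2nUR^z$. A point is therefore described by its level, its center in $A$, and $d+1$ integers of absolute value $2^{O(L+h)}$ that have $b$ significant digits. Since $b$, $\log k$ and $\log L$ are all $O(h)$, this takes $O(dh)$ bits.
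\end{proof}

\subsection{Clustering in the Streaming Model}
The key step is that the hypothesis of Lemma~\ref{lem:store} can never fail.

\begin{lemma}\label{lem:few}
For every outcome of the coins, \textnormal{\textsc{Insert}} is called at most $N$ times.
\end{lemma}
\begin{proof}
Suppose not, and consider the $N$ weighted points inserted by calls $2,\dots,N+1$. Each was tested against a set $Z$ covered by Lemma~\ref{lem:store}. So for each such point $y$, of weight $w$, there is a query $C\in\calQ$ with
\begin{equation}\label{eq:noticeable}
w\dist(y,C)^z>\tfrac\eta2\cost(S_{<y},C),
\end{equation}
where $S_{<y}$ is the part of $S$ before $y$.

The value $\min_{C\in\calQ}\cost(S,C)$ is nondecreasing and stays in $[2^{-z},nUR^z]$. Split the $N$ points into $O(L)$ \emph{phases}, according to the interval $[V,2V)$, with $V$ a power of two, that contains this value just after the point is inserted. Fix a phase, and let $C^*\in\calQ$ attain the minimum at its end. The points of the phase cost less than $2V$ in total with respect to $C^*$.

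Let $s=\lceil2\cdot3^z/\eta\rceil$. Discard the at most $2s$ points of the phase that cost more than $V/s$ with respect to $C^*$. Group the others by their weight and their nearest center in $C^*$. There are at most $k(1+\log U)$ groups, and we claim that each has at most $s$ points.

Otherwise, take a larger group, with weight $w$ and center $a$. Let $y$ be its last point, and let $C$ be as in \eqref{eq:noticeable}. The group has at least $s$ earlier points, so one of them, $y'$, satisfies $w\dist(y',C)^z\le\cost(S_{<y},C)/s$. Also $\cost(S_{<y},C)\ge V$, because $y'$ belongs to the phase. The triangle inequality along $y$, $a$, $y'$, $C$ gives
\[w\dist(y,C)^z\le3^{z-1}\Big(\frac Vs+\frac Vs+\frac{\cost(S_{<y},C)}s\Big)\le\frac{3^z}s\cost(S_{<y},C),\]
which contradicts \eqref{eq:noticeable}.

Each phase thus has at most $2s+sk(1+\log U)=O(kL/\eta)$ points. The total is $O(kL^2/\eta)$, which is less than $N$ by the choice of $N$, a contradiction.
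\end{proof}

Hence Lemma~\ref{lem:store} applies at all times in every run. It remains to compare $S$ with the input.

\begin{lemma}\label{lem:sample}
Fix $T>k$ and $C\in\calQ$, and let $F=\cost(X_T,C)$. The probability that the algorithm completes step $T$ without aborting and has $|\cost(S_T,C)-F|\ge\eps F$ is at most $1/(nUK)$.
\end{lemma}
\begin{proof}
Let $a_t=\dist(x_t,C)^z$. For $k+1<t\le T$, let $W_t=w_t$ if the coin of step $t$ succeeds and $W_t=0$ otherwise. Call step $t$ \emph{active} if no earlier step aborted and $\cost(S_{t-1},C)\le2F$. Put $\xi_t=(W_t-1)a_t$ for active steps and $\xi_t=0$ for the others. The past determines $w_t$ and whether step $t$ is active, so the $\xi_t$ are martingale differences.

If $w_t=1$, then $\xi_t=0$. If $w_t>1$ in an active step, the minimality of $w_t$ and Lemma~\ref{lem:store} give
\[w_ta_t\le2\eta\cost(Z,C)\le4\eta\cost(S_{t-1},C)\le B:=8\eta F.\]
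Thus $|\xi_t|\le B$ and $\mathbb{E}[\xi_t^2\mid\mathrm{past}]\le Ba_t$ in all cases. By Theorem~\ref{thm:freedman} with $v=BF$,
\[\Pr\Big[\Big|\sum_t\xi_t\Big|\ge\eps F\Big]\le2\exp\Big(-\frac{\eps^2}{24\eta}\Big)=\frac1{nUK}.\]
Now suppose that no step up to $T$ aborts and that $|\sum_t\xi_t|<\eps F$. If some step were inactive, all later steps would be too, and the first inactive step $t$ would give $\sum_i\xi_i=\cost(S_{t-1},C)-\cost(X_{t-1},C)>F$. So all steps are active, and $\sum_t\xi_t=\cost(S_T,C)-F$.
\end{proof}

We can now state and prove the full result.

\begin{theorem}\label{thm:formal}
Fix $z\ge1$ and $c>0$, and let $\eps\in(0,1)$. For some $h=O(\log(k/\eps)+\log\log(nd\Delta))$, there is a one-pass algorithm for streams of $n$ points in $[\Delta]^d$ that always uses
\[O\big(dk\log(n\Delta)\big)+O\big(dh^2f(\eps/h)\big)\]
bits and, with probability at least $1-n^{-c}$, holds a $(1+\eps)$-coreset of $X_t$ at every time $t$.
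\end{theorem}
\begin{proof}
The space bound follows from Lemmas~\ref{lem:store} and~\ref{lem:few}. Each step aborts with probability less than $1/U$. Take a union bound in Lemma~\ref{lem:sample} over all $T$ and $K=|\calQ|$ queries. Except with probability $(n+1)/U\le n^{-c}$, there is no abort and $\cost(S_T,C)\in(1\pm\eps)\cost(X_T,C)$ for all $T>k$ and $C\in\calQ$. By Lemmas~\ref{lem:store} and~\ref{lem:net}, $Z$ is then always a $(1+O(\eps))$-coreset, and we rescale $\eps$. Here $N=O(dk^2L^3/\eps^2)$. This proves the theorem with an extra term $O(\log d)$ in $h$, which is already enough for Theorem~\ref{thm:main}.

To remove that term, we use fewer queries in the union bound. Let $g$ be given by Theorem~\ref{thm:terminal} for the points of the stream; the algorithm never computes it. The set $g(P)$ lies within distance $2R$ of $g(x_1)$. Cut $\R^{d'}$ into cubes of diameter $\rho=\eps/(nU)$. For each of the $2^{O(d'L)}$ cubes that meet $g(P)$, choose one representative among the points of $P$ mapped into it. For $C\in\calQ$, let $C'\in\calQ$ replace each center by its representative. Every stream point $x$ satisfies
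\[\dist(x,C')\le(1+\eps)\dist(x,C)+\rho,\]
and the same holds with $C$ and $C'$ exchanged. Both $S_T$ and $X_T$ consist of stream points and have total weight at most $nU$. By Minkowski's inequality and \eqref{eq:floor}, each of them has the same cost at $C$ and $C'$ up to a factor $1\pm O(\eps)$. So it suffices to apply Lemma~\ref{lem:sample} to the queries $C'$, and we may take $\log K=O(kd'L)=O(kL^2/\eps^2)$. Then $N=O(k^2L^4/\eps^4)$, and $h$ is as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:offline},
\[dh^2f(\eps/h)\le\frac{dk}{\eps^{z+2}}\cdot\polylog(k/\eps)\cdot(\log\log(nd\Delta))^{O(1)},\]
which gives \eqref{eq:bits}. Any fixed power of $\log\log(nd\Delta)$ is $O(\log(nd\Delta))$. Dividing by the word size leaves $\tO(dk/\eps^{z+2})\le\tO\big(dk/\min(\eps^4,\eps^{z+2})\big)$ words.
\end{proof}

\end{document}
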